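# Batcher's Sorting Network Is Nearly Optimal among Networks with Partial Order Invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** A natural way to prove a sorting network correct is to record, after each layer, which pairs of channels are known to be in order. We show that every $n$-channel network with such a proof has depth $d=\Omega(\log^2 n/\log\log n)$ and size $\Omega(n\log^2 n/\log d)$. No assumption is made on the wiring. Batcher's odd–even merge sort has such a proof, so its depth is optimal in this class up to a factor $O(\log\log n)$. If the order is recorded only every $\Delta$ layers, the bounds weaken only by a polynomial in $\Delta$. We also determine, up to a constant factor, the number of comparators that an unrestricted network needs to finish sorting from any given partial order.

## 1 Introduction

The Bose–Nelson sorting problem asks for the least number $s(n)$ of comparators in a sorting network on $n$ channels. Harder [10] settled the cases $n=11$ and $n=12$ by studying partial sorting networks, which need to sort only a given set of inputs.

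For large $n$ there are two very different kinds of constructions. Batcher's odd–even merge sort [4], its multiway variants [20] and Pratt's Shellsort network [19] are simple, and have depth $\Theta(\log^2 n)$ and size $\Theta(n\log^2 n)$. The network of Ajtai, Komlós and Szemerédi [1] has depth $O(\log n)$, but its constants are impractical. Its analysis also differs in kind, since it counts misplaced elements instead of tracking order relations between channels.

It is natural to ask why the simple constructions all stop at $\log^2 n$. Earlier answers restrict the wiring. Cypher [6] proved that Shellsort networks with decreasing increments have size $\Omega(n\log^2 n/\log\log n)$, and a slightly weaker bound holds for arbitrary increments [18]. Plaxton and Suel [17] proved depth $\Omega(\log^2 n/\log\log n)$ for networks based on the shuffle permutation. For unrestricted networks only constant factors are at stake [11].

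We allow any wiring and restrict the correctness proof instead. An *order certificate* cuts a network into stages and gives a partial order on the channels after each stage. Each order must follow from the previous one. Tracking such orders is an established way to design networks [3], and the simple constructions named above can all be verified like this with stages of bounded depth. Our main result is that a network with an order certificate of $T$ stages, each of depth at most $\Delta$, has size
$$\Omega\!\left(\frac{n\log^2 n}{\Delta^2(\Delta+\log T)}\right).$$
Thus no choice of comparators lets layer-by-layer reasoning about pairs of channels improve on Batcher's depth by more than a factor $O(\log\log n)$.

Our second result concerns partial sorting networks for the inputs that respect a partial order $P$, with no certificate required. For adaptive algorithms the cost of this problem is governed by the logarithm of the number of linear extensions [8, 12]. For networks we show that it is governed by $\sum_x\log\rho(x)$, where $\rho(x)$ is the number of ranks that $x$ can have. The known orders of growth for sorting [1] and for merging [15] are special cases.

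In Section 3 we define order certificates, give examples and state the lower bound. In Section 4 we introduce a potential that counts known relations at many scales. We bound its growth during a stage in Section 5. In Section 6 we show how an adversary makes a typical comparator useful at only a bounded number of scales, and Section 7 completes the proof. Section 8 contains the second result and is independent of Sections 3–7.

## 2 Preliminaries

**Comparator Networks.** We use the notation of [10]. The channels are $[n]=\{1,\dots,n\}$, and $B=\{0,1\}$. A comparator $[i,j]$ puts the smaller of two values on channel $i$, its *min output*, and the larger on channel $j$, its *max output*. A *layer* is a set of disjoint comparators, and a network $c$ is a sequence of layers. Its *depth* is the number of layers and its *size* $s(c)$ is the number of comparators.

We write $v^c$ for the output on the sequence $v$, and $X^c$ for the set of outputs on a set $X$. A sorting network may deliver its output in any fixed order of the channels, which affects neither the optimal size nor the optimal depth [13]. We write $\log$ for the binary logarithm.

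**Partial Orders.** Let $P$ be a partial order on the channels. A sequence $v\in\mathbb R^n$ *respects* $P$ if $y\le_P x$ implies $v_y\le v_x$. Let $X(P)$ be the set of Boolean sequences that respect $P$. Their zero sets are exactly the *ideals*, that is, the downward closed sets, of $P$. We write ${\downarrow}x=\{y: y\le_P x\}$ and ${\uparrow}x=\{y: y\ge_P x\}$.

A network $c$ *takes $P$ to $Q$* if $X(P)^c\subseteq X(Q)$. Comparators commute with threshold functions, so in that case $v^c$ respects $Q$ for every real sequence $v$ that respects $P$.

**Partial Sorting Networks.** We write $s(P)$ for the least size of a network that takes $P$ to a chain. This is $s(X(P))$ in the notation of [10].

## 3 Order Certificates

**Definition 1 (Order Certificates).** Cut a network into $T$ consecutive nonempty groups of layers $c_1,\dots,c_T$, called *stages*. An *order certificate* is a sequence of partial orders $P_0,\dots,P_T$ such that $P_0$ is the antichain, $P_T$ is a chain, and $c_t$ takes $P_{t-1}$ to $P_t$ for every $t$. It has *spacing* $\Delta$ if each stage has at most $\Delta$ layers.

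The condition on $c_t$ concerns all sequences that respect $P_{t-1}$, whether or not the earlier stages can produce them. The next lemma shows that this definition covers every inductive invariant that speaks about two channels at a time.

**Lemma 2 (Pairwise Invariants).** *Let $X_0=B^n$ and $X_{t-1}^{c_t}\subseteq X_t$ for all $t$, and let $X_T$ contain only sorted sequences. If each $X_t$ is defined by a conjunction of conditions on at most two channels, then $X_t=X(P_t)$ for an order certificate $P_0,\dots,P_T$.*

*Proof.* Each $X_t$ contains both constant sequences. A condition can therefore only forbid $(1,0)$ or $(0,1)$ on a pair of channels, so $X_t$ is defined by a preorder. Running $c_1\cdots c_t$ on distinct values and applying thresholds shows that any two channels differ in some member of $X_t$. Hence the preorder is antisymmetric. ∎

**Lemma 3 (Certified Merge Sort).** *Let $g\ge2$ and let $n$ be a power of $g$. Some $n$-channel sorting network has an order certificate with $O((\log_g n)^2)$ stages and spacing $O(\log g)$. For $g=2$ one can take Batcher's odd–even merge sort, with spacing $1$.*

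*Proof.* It suffices to merge $g$ sorted lists of length $\ell$, a power of $g$, in $O(1+\log_g\ell)$ certified stages. For $h=\ell,\ell/g,\dots,1$, group the channels into classes $0,\dots,h-1$ by their position in their list modulo $h$, counting from $0$. The invariant says that each class is sorted and that the numbers $z_i$ of zeros in the classes satisfy
$$z_0\ge z_1\ge\dots\ge z_{h-1}\ge z_0-g.$$
These are order relations. Entry $j$ of class $i$ is at most entry $j$ of class $i+1$, and entry $j$ of class $h-1$ is at most entry $j+g$ of class $0$.

For $h=\ell$ we obtain the invariant by sorting each class of $g$ channels. To pass from $h$ to $h'=h/g$, interleave the old classes $i,i+h',\dots,i+(g-1)h'$. The result is sorted outside a window of at most $g^2$ consecutive positions. Two staggered rounds of sorters on $2g^2$ channels finish it, in depth $O(\log g)$ by [1]. For $g=2$, Batcher's single layer does so. The new counts $z'_i=\sum_t z_{i+th'}$ are non-increasing in $i$, and $z'_0-z'_{h'-1}\le z_0-z_{h-1}\le g$. ∎

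Pratt's network [19] has a certificate with spacing $2$. Each pass uses two layers to $h$-sort a sequence that is already $2h$-sorted and $3h$-sorted, and this preserves sortedness for all earlier increments [9, 13].

We can now state our main theorem.

**Theorem 4 (The Certificate Bound).** *There is an absolute constant $\alpha>0$ with the following property. If a network $c$ on $n\ge2$ channels has an order certificate with $T$ stages and spacing $\Delta$, then*
$$s(c)\ \ge\ \alpha\,\frac{n\log^2 n}{\Delta^2(\Delta+\log T)}.$$

A network of depth $d$ has $T\le d$ and $s(c)\le nd/2$, which gives the following.

**Corollary 5.** *Let a sorting network have an order certificate with spacing $\Delta$.*

1. *If $\Delta=O(1)$, its depth is $\Omega(\log^2 n/\log\log n)$.*
2. *If $\Delta=O(1)$ and its depth is polylogarithmic, its size is $\Omega(n\log^2 n/\log\log n)$.*
3. *If its size is $O(n\log n)$ and its depth is polylogarithmic, then $\Delta=\Omega((\log n)^{1/3})$.*

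Some polynomial loss in $\Delta$ is necessary, since Lemma 3 gives depth $O(\log^2 n/\Delta)$.

## 4 A Potential for Partial Orders

In Sections 4–7 we fix a network and a certificate as in Theorem 4. We may assume that $n$ exceeds a large absolute constant. Put
$$q=10\cdot3^\Delta\,T\ln n,\qquad \eta=q^{-2},\qquad r_j=q^{-9j},\qquad m=\left\lfloor\frac{\ln n}{18\ln q}\right\rfloor .$$
The depth of a sorting network is at least $\log n$, so $\log n\le\Delta T$ and
$$\ln q=O(\Delta+\log T).\tag{1}$$
If $m=0$, Theorem 4 follows from (1) and $s(c)\ge\log n!$. We therefore assume $m\ge1$. Then $m\le\ln n$, $q^9\le\sqrt n$, and the *scales* $r_0,\dots,r_{m-1}$ lie between $n^{-1/2}$ and $1$.

An adversary will maintain a real sequence $v$ that respects the current order. At scale $r$, the potential roughly counts the channels that are known to be below $x$ and whose values are within distance $r$ of $v_x$.

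**Definition 6 (Weights and Potential).** Let $v$ respect $P$. The *weight* of a set $S$ of channels at scale $r$ is $Z_r(S)=\sum_{y\in S}e^{v_y/r}$. Put
$$\varphi_r(P,v)=\sum_x\ln\sum_{y\le_Px}e^{-(v_x-v_y)/r}=\sum_x\Bigl(\ln Z_r({\downarrow}x)-\frac{v_x}{r}\Bigr),$$
and let $\Phi(P,v)=\sum_{j<m}\varphi_{r_j}(P,v)$.

At a single scale this is a weighted form of the potential in Alekseev's lower bound for selection networks [2, 13], and it yields only $\Omega(n\log n)$. We will show that different scales need different comparators.

**Lemma 7 (Initial and Final Potential).** *If $P$ is the antichain, then $\Phi(P,v)=0$. If $P$ is a chain and $v\in[-\frac12,\frac12]^n$ respects it, then $\Phi(P,v)\ge\frac13mn\ln n$.*

*Proof.* The first claim is immediate. For the second, fix a scale $r$ and partition $[-\frac12,\frac12]$ into at most $2\sqrt n$ intervals of length at most $r$. Let them contain $n_1,n_2,\dots$ values. For the $i$-th lowest channel of an interval, the inner sum in Definition 6 is at least $i/e$. By convexity,
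$$\varphi_r\ \ge\ \sum_t\ln n_t!-n\ \ge\ n\ln\frac{\sqrt n}{2}-2n\ \ge\ \tfrac13n\ln n.\qquad∎$$

**Lemma 8 (Contraction).** *Let $v$ respect $P$ and let $0\le\lambda<1$. If $u_x-u_y\ge(1-\lambda)(v_x-v_y)$ whenever $y\le_Px$, then $u$ respects $P$ and $\Phi(P,u)\le\Phi(P,v)+\lambda mn\ln n$.*

*Proof.* Let $t_y$ be the terms of one inner sum for $v$. Their sum is at least $1$, so Hölder's inequality gives $\sum t_y^{1-\lambda}\le n^\lambda(\sum t_y)^{1-\lambda}\le n^\lambda\sum t_y$. ∎

## 5 The Gain of a Stage

In this section we fix $P$, a sequence $v$ that respects it, and a scale $r$. We write $Z=Z_r$. The weighted Jaccard distance of two nonempty sets is
$$D(I,J)=\frac{Z(I\setminus J)+Z(J\setminus I)}{Z(I\cup J)} .$$
It is a metric, and its definition gives
$$D(I\cup J,I)\le\min\{D(I,J),\,Z(J)/Z(I)\}.\tag{2}$$

**Definition 9 (Critical Pairs).** A pair of channels $a,b$ is *far* at scale $r$ if $|v_a-v_b|>qr$. A pair that is not far is *alike* if $D({\downarrow}a,{\downarrow}b)\le\eta$, and *critical* otherwise.

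When a stage runs on $v$, we follow the elements through it and name each by the channel on which it entered the stage. A comparator has the type of the pair of elements that it compares.

**Lemma 10 (Stage Bound).** *Let $c$ be a network of depth at most $\Delta$ and size $s$ that takes $P$ to $Q$. If $k$ of its comparators are critical at scale $r$ when it runs on $v$, then*
$$\varphi_r(Q,v^c)-\varphi_r(P,v)\le6\Delta^2k+s/m.$$

*Proof.* We label every wire of $c$ with an ideal $I$ of $P$ such that the Boolean input with zero set $I$ puts a zero on that wire. Input $x$ gets the label ${\downarrow}x$. The max output of a comparator gets the union of the two incoming labels. The min output gets one of the two, by a rule given below. Since comparator networks are monotone, every such choice gives valid labels.

*Reduction to labels.* Let output $w$ have label $I_w$. Run $c$ on the Boolean input with zero set $I_w$, and let $I'$ be the zero set of the output. It contains $w$ and is an ideal of $Q$, so it contains every $y\le_Qw$.

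Now run $v$ through $c$ alongside this Boolean input. A comparator that receives exactly one zero puts it on the channel that receives the smaller real value. So the total weight of the channels carrying zeros never increases, and
$$\sum_{y\le_Qw}e^{(v^c)_y/r}\le Z(I_w).$$
Also $\sum_x(v^c)_x=\sum_xv_x$. The potential therefore grows by at most
$$\sum_w\ln Z(I_w)-\sum_x\ln Z({\downarrow}x).$$
This is the total *cost* of the comparators, where the cost of a comparator is the sum of $\ln Z$ over its output labels minus the sum over its input labels.

*The rule.* Put $K=3^\Delta$. Each wire is marked *clean* or *dirty*, and the inputs are clean. The min output gets the lighter incoming label unless stated otherwise.

1. At a critical comparator, both outputs are dirty.
2. At a far comparator, each element keeps the mark of its wire.
3. At an alike comparator whose inputs have the same mark, both outputs get that mark.
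4. At an alike comparator with one clean label $I$ and one dirty label $J$, there are two cases. If $Z(I)\le KZ(J)$, the min output gets $I$ and is clean, and the max output is dirty. Otherwise the min output gets $J$ and is dirty, and the max output is clean.

Only critical comparators increase the number of dirty wires. So at most $2k$ wires are dirty at any time.

The label of a min output is at most $K$ times as heavy as the lighter incoming label. Hence every comparator costs at most $\ln(2K)\le2\Delta$. If the incoming labels satisfy $Z(J)\le Z(I)$ and the min output gets $J$, the cost is
$$\ln\frac{Z(I\cup J)}{Z(I)}\le\frac{Z(J\setminus I)}{Z(I)}\le\min\{2D(I,J),\,Z(J)/Z(I)\}.\tag{3}$$

*Far comparators.* By induction on $\tau$, a wire that carries element $x$ after $\tau$ layers has a label $I$ with
$$e^{v_x/r}\le Z(I)\le nK^\tau e^{v_x/r}.$$
Our choice of $q$ gives $nK^\Delta e^{-q}\le\eta$. So at a far comparator, the label of the smaller element has at most $\eta$ times the weight of the other label. It follows its element to the min output, and by (3) the cost is at most $\eta$.

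*Errors.* The *error* of a clean wire with label $I$ and element $x$ is $D(I,{\downarrow}x)$. The triangle inequality and (2) give the following bounds.

- In case 2 the total error grows by at most $\eta$.
- In case 3 with clean inputs of errors $e$ and $e'$, the incoming labels are at distance at most $e+e'+\eta$. The output errors sum to at most $3(e+e')+2\eta$.
- In case 4 the error of the clean wire grows by at most $\eta+1/K$.

Let $E_\tau$ be the total error after $\tau$ layers. Then $E_0=0$ and $E_\tau\le3E_{\tau-1}+2\eta s+2k/K$. Hence $E_\tau\le K\eta s+k$ for all $\tau\le\Delta$.

*Total cost.* In each layer at most $2k$ comparators have a dirty output. Over the whole stage they cost at most $4\Delta^2k$. Every other comparator is far, or is alike with clean inputs, in which case it costs at most $2(e+e'+\eta)$ by (3). Together these cost at most $2\Delta(K\eta s+k)+2\eta s$. The total is at most $6\Delta^2k+4\Delta K\eta s$, and $4\Delta K\eta\le1/m$. ∎

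## 6 Perturbing the Values

A comparator can be critical at every scale at once. To prevent this, the adversary changes $v$ slightly before each stage, so that channels with different ideals move apart. This step uses the certificate. The changed sequence need not be an output of the earlier stages, but it respects the current order, so the next stage has to handle it.

The construction below uses exponential shifts, as in the clustering algorithm of Miller, Peng and Xu [14], and their connection to the Jaccard distance, known from min-wise hashing [5].

**Lemma 11 (Separating Functions).** *Let $v$ respect $P$, let $r$ be a scale and put $N=\lceil q^3\rceil$. There are $h_1,\dots,h_N\in[-3\ln n,3\ln n]^n$ such that*

1. *each sequence $v+rh_i$ respects $P$, and*
2. *if $D({\downarrow}a,{\downarrow}b)>\eta/2$ at scale $r$, then $|h_i(a)-h_i(b)|\ge\frac14$ for some $i$.*

*Proof.* Let $\xi_y$, for $y\in[n]$, be independent exponential random variables with mean $1$. Then $M(S)=\min_{y\in S}\xi_ye^{-v_y/r}$ is exponential with rate $Z(S)$. Put
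$$h(x)=-\ln M({\downarrow}x)-\frac{v_x}{r}=\max_{y\le_Px}\Bigl(-\ln\xi_y-\frac{v_x-v_y}{r}\Bigr).$$
The first form shows that $v+rh$ respects $P$. The second shows that $|h(x)|\le3\ln n$ if all $\xi_y$ lie in $[n^{-3},n^3]$.

Fix $a,b$ with $D=D({\downarrow}a,{\downarrow}b)>\eta/2$. By symmetry, assume that $U={\downarrow}a\setminus{\downarrow}b$ is at least as heavy as ${\downarrow}b\setminus{\downarrow}a$. The variables $M(U)$ and $M({\downarrow}b)$ are independent, so $Y=\ln M({\downarrow}b)-\ln M(U)$ satisfies
$$p(t):=\Pr[Y>t]=\frac{Z(U)}{Z(U)+e^tZ({\downarrow}b)} .$$
In particular $p(0)\ge D/2$.

If $Y>0$, then $M({\downarrow}a)=M(U)$, and so $h(a)-h(b)=Y-(v_a-v_b)/r$. On $t\ge0$ the density of $Y$ is $p(t)(1-p(t))\le p(0)$. So the event that $Y>0$ and $|h(a)-h(b)|<\frac14$ has probability at most $p(0)/2$. It follows that
$$\Pr\bigl[\,|h(a)-h(b)|\ge\tfrac14\,\bigr]\ge p(0)/2\ge\eta/8 .$$

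Take $N$ independent copies of $h$. Property 2 fails for a given pair with probability at most $e^{-q/8}\le n^{-3}$. Each of the $Nn\le n^2$ exponential variables leaves $[n^{-3},n^3]$ with probability at most $2n^{-3}$. A union bound finishes the proof. ∎

**Lemma 12 (Perturbation).** *Let $v$ respect $P$, and let $c$ be a network of depth at most $\Delta$ and size $s$. There is a sequence $u$ that respects $P$ such that*

1. *$|u_x-v_x|\le q^{-2}$ for all $x$,*
2. *$\Phi(P,u)\le\Phi(P,v)+n/T$, and*
3. *$\sum_{j<m}k_j\le2s$, where $k_j$ counts the comparators that are critical at scale $r_j$ when $c$ runs on $u$.*

*Proof.* We treat the scales from coarse to fine. In step $j=0,\dots,m-1$, apply Lemma 11 at scale $r_j$ to the current sequence. Then add
$$\frac{q^{-3}r_j}{N}\sum_{i=1}^N\theta_ih_i$$
to that sequence, where the $\theta_i$ are new independent uniform variables in $[0,1]$. Let $u$ be the final sequence.

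Step $j$ and all later steps together move each value by at most $q^{-2}r_j$. With $j=0$ this gives property 1.

Each step forms a convex combination of the current sequence, with coefficient at least $1-q^{-3}$, and of other sequences that respect $P$. So Lemma 8 applies with $\lambda=mq^{-3}$. Since $m^2q^{-3}\ln n\le1/T$, this gives property 2.

Call a pair $a,b$ *bad at $j$* if $|u_a-u_b|\le qr_{j+1}$ and $D({\downarrow}a,{\downarrow}b)>\eta$ at scale $r_j$, with the weights given by $u$. By the bound on the movement, a pair that is bad at $j$ has two further properties:

- Just before step $j$, its distance $D$ at scale $r_j$ exceeded $\eta/2$.
- Just after step $j$, its values differed by at most $2qr_{j+1}$.

Condition on the steps before $j$, and suppose that the first property holds. Then $|h_i(a)-h_i(b)|\ge\frac14$ for some $i$. Given all variables of step $j$ other than $\theta_i$, the difference of the two values is uniform on an interval of length at least $q^{-3}r_j/(4N)$. So the pair is bad at $j$ with probability at most
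$$\frac{4qr_{j+1}\cdot4N}{q^{-3}r_j}\le32q^{-2}.$$

A pair that is never bad is critical at no more than one scale. Indeed, if it is critical at $r_j$, then $|u_a-u_b|>qr_{j+1}$, so it is far at every finer scale.

Over all inputs, at most $4^\Delta$ different pairs of elements can reach a given comparator of $c$. The probability that one of them is bad at some $j$ is at most $32\cdot4^\Delta mq^{-2}$. So the expected number of scales at which this comparator is critical is at most $1+32\cdot4^\Delta m^2q^{-2}\le2$. Some outcome therefore has property 3. ∎

## 7 Proof of the Certificate Bound

*Proof of Theorem 4.* Start with the zero sequence $v^{(0)}$. For $t=1,\dots,T$, apply Lemma 12 to $P_{t-1}$, $v^{(t-1)}$ and $c_t$. Let $u$ be the resulting sequence and put $v^{(t)}=u^{c_t}$, which respects $P_t$.

Summing Lemma 10 over the $m$ scales and using Lemma 12, we get
$$\Phi(P_t,v^{(t)})\le\Phi(P_{t-1},u)+12\Delta^2s(c_t)+s(c_t)\le\Phi(P_{t-1},v^{(t-1)})+\frac nT+13\Delta^2s(c_t).$$
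Stages only permute values, and $Tq^{-2}\le\frac12$. So all entries of $v^{(T)}$ lie in $[-\frac12,\frac12]$, and Lemma 7 gives
$$\tfrac13mn\ln n\le n+13\Delta^2s(c).$$
Since $m\ge\ln n/(36\ln q)$, the theorem follows from (1). ∎

## 8 Sorting from a Partial Order

We now drop the certificate and ask for $s(P)$ itself. In a linear extension of $P$, the rank of $x$ lies between $\mathrm{lo}(x)=|{\downarrow}x|$ and $\mathrm{hi}(x)=n+1-|{\uparrow}x|$. Put
$$\rho(x)=\mathrm{hi}(x)-\mathrm{lo}(x)+1,\qquad R(P)=\sum_x\log\rho(x),\qquad\gamma=\limsup_{n\to\infty}\frac{s(n)}{n\log n}.$$
Thus $\rho(x)-1$ is the number of elements incomparable with $x$. The constant $\gamma$ is finite by [1].

**Theorem 13 (Size for a Partial Order).** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that every partial order $P$ on $n$ channels satisfies*
$$\bigl(\tfrac12-\varepsilon\bigr)R(P)-C_\varepsilon n\ \le\ s(P)\ \le\ (\gamma+\varepsilon)R(P)+C_\varepsilon n .$$

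Both constants are best possible. The antichain attains $\gamma$, and two chains of equal length attain $\frac12$ by Batcher's merging network. If every element is incomparable with some other element, then $R(P)\ge n$ and $s(P)\ge n/2$, and so $s(P)=\Theta(R(P))$.

### 8.1 Blocks and the Upper Bound

Fix a small $\varepsilon>0$. An element $x$ *crosses* the integer $k$ if $\mathrm{lo}(x)\le k<\mathrm{hi}(x)$. Let $w(k)$ be the number of elements that cross $k$.

Put $k_0=0$, and let $k_i$ be the least $k>k_{i-1}$ with $w(k)\le\varepsilon(k-k_{i-1})$. Since $w(n)=0$, this cuts the ranks into *blocks* $(k_{i-1},k_i]$. Let $L_i$ be their lengths and put $W=\sum_iL_i\log L_i$. From $\ln t\le t$ we get
$$\sum_iL_i\log L_{i+1}\le W+n\log e.\tag{4}$$

**Lemma 14 (Block Bounds).** *We have $R(P)\le(1+2\varepsilon)W+O(n)$ and $s(P)\le(\gamma+O(\varepsilon))W+O_\varepsilon(n)$.*

*Proof.* Fix a linear extension. If it places $x$ in block $p$, then $\log\rho(x)$ is at most $\log L_p$ plus the sum of $\log(2L_iL_{i+1})$ over the cuts $k_i$ that $x$ crosses. Summing over $x$ and using $w(k_i)\le\varepsilon L_i$ and (4) gives the first bound.

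For the second, feed in the ranks of an arbitrary linear extension. Call a channel *low* at $k$ if it always carries a rank at most $k$, *high* if it always carries a larger rank, and *undecided* otherwise. At first, at most $w(k)$ channels are undecided at $k$.

Sorting a set of channels never decreases the number of low channels or of high channels, at any $k$. Sorting the channels undecided at $k$ decides all of them, because the number of ranks at most $k$ among them is fixed. Do this for each $k_i$ in turn. Every channel then belongs to a fixed block, and we sort each block. The total size is at most $\sum_i\bigl(s(\lfloor\varepsilon L_i\rfloor)+s(L_i)\bigr)$. ∎

### 8.2 Random Linear Extensions

Let $H(P)$ be the maximum, over all distributions on linear extensions of $P$, of the sum of the entropies of the ranks of the elements. Then
$$H(P)\le R(P)\qquad\text{and}\qquad H(P)\le2s(P).\tag{5}$$
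The first inequality is clear. The second is a standard path-counting argument, of the kind used for shifting and merging in [15, 16]. The outcomes of the comparisons that one element undergoes form a prefix-free description of its rank, and every comparator serves two elements.

It remains to show that $H(P)$ is nearly $W$. From now on we name the elements $1,\dots,n$ along a linear extension, the *reference order*. A *piece* is an interval $(a,b]$ together with a set $Y$ of elements beyond $b$ such that $[a]\cup Y$ is an ideal. The members of $Y$ can overtake the piece, and we call them *movers*.

**Lemma 15 (Random Shifts).** *For every family of pieces there is a random linear extension with the following property. If an element lies in a piece with set $Y$ and is not a mover of any piece, then its rank has entropy at least $\log|Y|$.*

*Proof.* Let $A_j$ be the union of the sets $Y\setminus[j]$ over the pieces $(a,b]$ with $a\le j$. Then $[j]\cup A_j$ is an ideal, and $A_{j-1}\setminus\{j\}\subseteq A_j$.

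Choose $\theta$ uniformly from $[0,1)$ and list the elements in rounds $j=0,\dots,n-1$. In round $j$, first list the earliest unlisted members of $A_j$ until at least $\lfloor\theta|A_j|\rfloor$ members of $A_j$ have been listed. Then list $j+1$, unless it is already listed. This gives a linear extension.

We claim that, during the first part of round $j$ and for every $d\ge j$, at most $\theta|A_j\setminus[d]|$ listed elements lie beyond $d$. The claim carries over from one round to the next. Listing $y\in A_j$ affects only those $d$ with $d<y$. For these, all of $A_j\cap[d]$ is already listed. So the number of listed elements beyond $d$ is at most
$$\theta|A_j|-|A_j\cap[d]|\le\theta|A_j\setminus[d]| ,$$
which proves the claim.

Taking $d=j$ shows that a non-mover $j+1$ gets rank exactly $j+1+\lfloor\theta|A_j|\rfloor$. If $j+1$ lies in a piece with set $Y$, then $Y\subseteq A_j$, and this rank is uniform on $|A_j|\ge|Y|$ values. ∎

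### 8.3 Finding Pieces

Call an interval of the reference order *fresh* if $\mathrm{hi}(y)\le\mathrm{hi}(z)$ for each of its elements $z$ and each element $y$ before $z$. The next lemma finds two large mutually incomparable sets, in the spirit of Fox's bipartite analogue of Dilworth's theorem [7]. Put $p=\lceil3/\varepsilon\rceil$ and $\delta=1/(100p)$.

**Lemma 16 (Overtaking).** *Let $M$ be large in terms of $\varepsilon$, and let $\beta\le M^{1-\varepsilon/2}$ be a positive integer. Let $S=(a,a+M]$ be fresh, with $w(k)>2M$ for $a<k<a+M$. Then there are $j\in S$ and an ideal $J\supseteq[a]$ that has at least $\beta$ elements beyond $j$ and misses more than $\delta M$ elements of $(a,j]$.*

*Proof.* Suppose not. Put $e=\lfloor\delta M\rfloor$ and $\Gamma=2pe\le M/50$. We first prove the following statement.

$(*)$ *If $j\in S$ and $j>a+\Gamma$, then fewer than $\beta$ elements $y$ beyond $j$ are such that ${\downarrow}y$ misses more than $e$ elements of $(a,j-\Gamma]$.*

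Assume there are $\beta$ such elements. Together with $[a]$ they generate an ideal with at least $\beta$ elements beyond $j$. By our supposition it contains at least $e$ elements of $(j-2e,j]$. Split the generators as evenly as possible into $g=\lfloor e/\beta\rfloor\ge M^{\varepsilon/3}$ groups. One group generates at least $\beta$ elements beyond $j-2e$.

Repeat the argument with that group and with $j-2e$ in place of $j$. Since $g^p\ge\beta$, after $p$ rounds a single generator $y$ remains, and ${\downarrow}y$ has at least $\beta$ elements beyond $j-\Gamma$. By our supposition it misses at most $e$ elements of $(a,j-\Gamma]$. This contradiction proves $(*)$.

Put $f=\lfloor M/8\rfloor$ and $k=a+\lfloor M/2\rfloor$. We show that few elements cross $k$.

*Elements before $S$.* Let $E=(a,a+f]$ and $F=(a+f+\Gamma,a+2f+\Gamma]$. By $(*)$, at least $(f-\beta)(f-e)>f^2/2$ pairs in $E\times F$ are comparable. So some $z\in E$ lies below more than $f/2>e$ elements of $F$.

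Now apply $(*)$ with $j=a+2f+2\Gamma$. All but fewer than $\beta$ elements beyond $j$ lie above one of these elements of $F$, and hence above $z$. Therefore $\mathrm{hi}(z)\le j+\beta\le a+M/3$. As $S$ is fresh, every $x\in[a]$ has $\mathrm{hi}(x)\le a+M/3$ and does not cross $k$.

*Elements after $S$.* By $(*)$ with $j=a+M$, all but fewer than $\beta$ elements $y$ after $S$ lie above at least $3M/4$ elements of $S$. For such a $y$ we have $[a]\subseteq{\downarrow}y$. Otherwise take a maximal element $x$ of $[a]\setminus{\downarrow}y$. Then $([a]\cup{\downarrow}y)\setminus\{x\}$ is an ideal that avoids $x$, so $\mathrm{hi}(x)\ge a+3M/4$, which we have just excluded. Hence $\mathrm{lo}(y)>k$, and $y$ does not cross $k$.

We conclude that $w(k)\le M+\beta\le2M$, a contradiction. ∎

*Proof of Theorem 13.* Start with the reference order that sorts the elements by $\mathrm{hi}$. In it every interval is fresh.

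Given $j$ and $J$ as in Lemma 16, we *split* $S$ as follows. Reorder $(a,j]$ so that the members of $J$ come first, keeping the order within both parts. The second part is then a piece of length more than $\delta M$, whose set $Y$ consists of the first $\beta$ members of $J$ beyond $j$. The rest of $S$ consists of at most two fresh intervals. Pieces and fresh intervals disjoint from $S$ remain valid.

Consider a block whose length $L$ is large in terms of $\varepsilon$, and put $\beta=\lfloor L^{1-\varepsilon}\rfloor$. Discard its first $\lceil\varepsilon L\rceil$ positions. In the interior of the remainder we have $w(k)>\varepsilon^2L$, by the choice of the cuts. Divide the remainder into $O_\varepsilon(1)$ intervals of length at most $\varepsilon^2L/2$.

Now perform $\lceil\delta^{-1}\ln(1/\varepsilon)\rceil$ rounds. In each round, split every remaining fresh interval of length at least $L^{1-\varepsilon/2}$. Each round reduces the total length of such intervals by a factor $1-\delta$, and only $O_\varepsilon(1)$ intervals ever arise. So we obtain $O_\varepsilon(1)$ pieces that cover all but $2\varepsilon L+o(L)$ positions of the block. They have $o(L)$ movers in total.

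Do this in every large block. A mover $y$ of a piece $(a,b]$ has $\mathrm{lo}(y)\le a+\beta\le b$. So a mover that lies in block $i$ but belongs to a piece of an earlier block crosses $k_{i-1}$. There are at most $\varepsilon L_{i-1}$ of these, where $L_0=0$. The small blocks contribute only $O_\varepsilon(n)$ to $W$. Lemma 15 and (4) now give
$$H(P)\ \ge\ \sum_{i\text{ large}}\bigl((1-3\varepsilon)L_i-\varepsilon L_{i-1}\bigr)\log\lfloor L_i^{1-\varepsilon}\rfloor\ \ge\ (1-O(\varepsilon))W-O_\varepsilon(n).$$
Together with (5) and Lemma 14, this proves both bounds after rescaling $\varepsilon$. ∎

## 9 Conclusion

We showed that sorting networks verified layer by layer through pairwise invariants need depth $\Omega(\log^2 n/\log\log n)$, whatever their wiring. A construction that improves on Batcher's depth by more than a factor $O(\log\log n)$ must therefore use invariants on more than two channels, or reason across an unbounded number of layers at once. We also determined, up to a constant factor, the optimal size of a partial sorting network for every partial order.

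### 9.1 Future Work

Our results do not improve the bounds on the unrestricted function $s(n)$, and Theorem 4 is not known to be tight. We do not know whether the factor $\log\log n$ in Corollary 5 can be removed. Our size bound gives nothing beyond $\Omega(n\log n)$ for certificates with $n^{\Omega(1)}$ stages. The least spacing that allows logarithmic depth is only known to lie between $\Omega((\log n)^{1/3})$ and $O(\log n)$.

It would also be interesting to allow conditions on any bounded number of channels. This would include the usual proof for the bitonic sorter, which our definition does not cover. Our adversary relies on the convexity of the set of sequences that respect a partial order, and this is lost in the more general setting.
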